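\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\hX}{\hat{X}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Inoue surfaces: a short proof]{Inoue surfaces with $K^2=7$, $p_g=0$: a short proof of the theorem of Bauer and Catanese}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf ABSTRACT.}
Bauer and Catanese proved that Inoue's surfaces with $K^2=7$ and $p_g=0$ are characterized by their homotopy type and fill a normal unirational connected component of the moduli space. They also determined the Kuranishi spaces and the first homology group of these surfaces. We give a short proof of the whole theorem.

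The main point is a parity lemma for free involutions, which leads directly to Inoue's equation. The proof also shows that the homotopy type can be replaced by the fundamental group and the second Betti number.

\section*{Introduction}

The first minimal surfaces of general type with $p_g=0$ and $K^2=7$ were found by Inoue \cite{inoue}. They are quotients $S=\hX/G$ of a complete intersection $\hX$ in a product of four elliptic curves by a free action of $G=(\ZZ/2\ZZ)^5$. Mendes Lopes and Pardini \cite{mlp} described them as bidouble covers of the four-nodal cubic, and Chen and Shin \cite{cs} characterized them by the fixed locus of an involution. Other surfaces with the same invariants are now known (cf.\ \cite{chen}).

Bauer and Catanese observed that $\hX$ is an ample divisor in a threefold $Z=E_1\times E_2\times D$, with $E_1,E_2$ elliptic and $D$ of genus $5$. This led them to the following result \cite[Theorem 0.1]{bc}. The ampleness of $K_S$ goes back to Inoue, and the second sentence of (1) is our addition.

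\begin{theo}\label{main}
Let $S$ be an Inoue surface with $K_S^2=7$ and $p_g=0$.
\begin{enumerate}
\item Every smooth complex projective surface $S'$ homotopy equivalent to $S$ is an Inoue surface. It is enough to assume that $\pi_1(S')\cong\pi_1(S)$ and $b_2(S')=3$.
\item The Inoue surfaces form a connected component of the Gieseker moduli space $\mathfrak M^{can}_{1,7}$. It has dimension $4$ and is irreducible, normal, generically smooth and unirational. The divisor $K_S$ is ample, and the Kuranishi space $\Def(S)$ is smooth.
\item $H_1(S,\ZZ)\cong\ZZ/4\ZZ\oplus(\ZZ/2\ZZ)^4$.
\end{enumerate}
\end{theo}

The proof of (1) in \cite{bc} rests on a general theorem about Inoue type manifolds; see \cite{top} for a survey and \cite{bcf}, \cite{cl} for later developments. That general theorem is neither used nor reproved here. We do keep the first move of \cite{bc}, whose model is the case of Burniat surfaces \cite{burniat}: the $G$-covering $Y$ of $S'$ has a map $f$ to a product $Z'$ of three curves. In \cite{bc} one then proves that $f$ is birational onto its image by excluding invariant divisors of half the expected class, controls the singularities of the image by adjunction and the conductor, and finally has to identify its linear equivalence class.

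We replace these three steps by one observation. The group $G$ contains two involutions with isolated fixed points on $Z'$. As they act freely on $Y$, the divisor $f_*Y$ has even multiplicity at these points, and this forces $\hol_{Z'}(f_*Y)$ to descend to $(\PP^1)^3$. So $f_*Y$ is given by an invariant trilinear equation, which can only be Inoue's. The degree of $f$ and the singularities of its image are then read off from the equation.

For (2), Bauer and Catanese pass to the bidouble cover and estimate four spaces of logarithmic forms on the resolved cubic. We stay inside $Z$, where the normal sequence and the K\"unneth formula suffice. This way of deforming an ample divisor is classical; compare \cite[Theorem 4.1]{bcf} for divisors in Abelian threefolds. For (3) we keep three of the commutators computed in \cite{bc}, and replace the others by an explicit character of order $4$. No result of \cite{bc} is assumed.

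Section 1 contains the parity lemma, and section 2 describes the three curves. In section 3 we recall the construction of the surfaces and compute their first homology group. Part (1) of the theorem is proved in section 4, and part (2) in section 5.

\section{Equivariant maps from surfaces to threefolds}

If a divisor $W$ on a variety $Z$ is invariant under a group, we let the group act on $\hol_Z(W)$ through its action on rational functions.

\begin{lemma}\label{parity}
Let $f\colon Y\to Z$ be a morphism from a smooth projective surface to a smooth projective threefold, with two-dimensional image, and let $W$ be the divisor $f_*Y$. Assume that $f$ is equivariant for an involution $\rho$ which acts freely on $Y$. If $p\in Z$ is an isolated fixed point of $\rho$, then the multiplicity $m$ of $W$ at $p$ is even, and $\rho$ acts trivially on the fibre of $\hol_Z(W)$ at $p$.
\end{lemma}

\begin{proof}
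Let $\epsilon\colon\tilde Z\to Z$ be the blow up of $p$, with exceptional plane $E$. Let $\tilde Y$ be the closure of the graph of $Y\dashrightarrow\tilde Z$, with projection $\tilde f\colon\tilde Y\to\tilde Z$. Then $\tilde f_*\tilde Y$ is the strict transform $\epsilon^*W-mE$, so
$$(\tilde f^*E)^2=E^2\cdot(\epsilon^*W-mE)=-m.$$
Now $\rho$ acts freely on $\tilde Y$ and preserves the Cartier divisor $\tilde f^*E$. This divisor is thus a pull back under the \'etale double cover $\tilde Y\to\tilde Y/\rho$, and its self-intersection is even.

A local equation $h$ of $W$ at $p$ satisfies $\rho^*h=uh$ for a unit $u$. Since $\rho$ acts as $-1$ on the tangent space at $p$, the terms of lowest degree give $u(p)=(-1)^m=1$.
\end{proof}

\begin{rem}\label{descent}
We shall combine this with Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{dn}, needed only for curves. If a finite group $N$ acts on a smooth projective curve $C$ and on a line bundle over it, and the stabilizer of each point acts trivially on the fibre, then the bundle is a pull back from $C/N$. The analogous passage from even multiplicities to descent is familiar for totally symmetric line bundles on Abelian varieties \cite[\S 2]{mumford}.
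\end{rem}

\section{Curves of genus $1$ and $5$ with an action of $(\ZZ/2\ZZ)^5$}

For $1\le i\le4$ let $E_i=\CC/\langle1,\tau_i\rangle$, with coordinate $z_i$ and involution $\sigma_i\colon z_i\mapsto-z_i$. Inoue's group $G\cong(\ZZ/2\ZZ)^5$ acts on $T=E_1\times\dots\times E_4$, with generators
\begin{align*}
g_1(z)&=(-z_1+\tfrac12,\ z_2+\tfrac12,\ z_3,\ z_4),\\
g_2(z)&=(z_1,\ -z_2+\tfrac12,\ z_3+\tfrac12,\ -z_4+\tfrac12),\\
g_3(z)&=(z_1+\tfrac12,\ z_2,\ -z_3+\tfrac12,\ -z_4+\tfrac12),\\
g_4(z)&=(z_1,\ z_2,\ -z_3,\ -z_4),\\
g_5(z)&=(z_1+\tfrac{\tau_1}2,\ z_2+\tfrac{\tau_2}2,\ z_3+\tfrac{\tau_3}2,\ z_4+\tfrac{\tau_4}2).
\end{align*}
Let $\delta_i\colon G\to\{\pm1\}$ be the character of $dz_i$. The formulae show that
\begin{equation}\label{delta}
\delta_2\delta_3\delta_4=1,
\end{equation}
and that $G$ contains the involutions
$$\rho_3:=g_1g_2g_3=\sigma_1\sigma_2\sigma_3,\qquad \rho_4:=\rho_3g_4=\sigma_1\sigma_2\sigma_4.$$

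Let $\sL_i$ be the Legendre function of $E_i$, let $b_i=\sL_i(\tau_i/4)$, and put $x_i=\sL_i/b_i$. All we need to know (cf.\ \cite[Lemma 3-2]{inoue}) is that $x_i$ is a coordinate on $E_i/\sigma_i=\PP^1$ with
$$x_i(z_i+\tfrac12)=-x_i(z_i),\qquad x_i(z_i+\tfrac{\tau_i}2)=1/x_i(z_i).$$
These properties determine $x_i$ up to the substitutions $x_i\mapsto\pm x_i^{\pm1}$, that is, up to translations by half periods. Such translations commute with $G$, so the choice is immaterial.

The quotient of the $x_i$-line by the four substitutions is given by $t_i=x_i^2+x_i^{-2}$, and is branched over $\infty,2,-2$. The four branch points of $x_i$ form one orbit. Hence $E_i$ is the curve
\begin{equation}\label{curve}
w_i^2=t_i-\lambda_i,\qquad\lambda_i\in\CC\setminus\{\pm2\},
\end{equation}
where $w_i$ is a constant multiple of $d\log x_i/dz_i$. Every $\lambda_i\ne\pm2$ occurs: on the curve \eqref{curve} the involutions $(-x_i,w_i)$ and $(1/x_i,-w_i)$ preserve the regular form $d\log x_i/w_i$, so they are translations by two distinct half periods. In these coordinates $G$ acts by substitutions which do not depend on $\lambda=(\lambda_1,\dots,\lambda_4)$.

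We call $\lambda\in(\CC\setminus\{\pm2\})^4$ {\em admissible} if $\lambda_3\neq\lambda_4$, and assume this from now on. The $G$-invariant curve
$$D=\{x_3x_4=1\}\subset E_3\times E_4$$
is then the fibre product of two double covers of the $x_3$-line, branched in disjoint sets of four points. So $D$ is smooth and connected of genus $5$, and each ramification point of $x_3\colon D\to\PP^1$ has stabilizer $\langle\sigma_3\rangle$ or $\langle\sigma_4\rangle$ in the Galois group $\langle\sigma_3,\sigma_4\rangle$.

Put $C_1=E_1$, $C_2=E_2$, $C_3=D$. On $C_i$ the elements $\rho_3,\rho_4$ generate the Galois group of $x_i$, and $G$ induces all four substitutions on the $x_i$-line. Therefore $t_i\colon C_i\to\PP^1$ is the quotient by $G$. Its branch locus is
$$B_i=\{\infty,2,-2,\lambda_i\}\quad(i=1,2),\qquad B_3=\{\infty,2,-2,\lambda_3,\lambda_4\}.$$
As $t_3$ has degree $16$ on $D$, the group acting faithfully on $D$ is $G/\langle g_1\rangle$.

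\begin{lemma}\label{characters}
The trivial character of $G$ occurs in none of the three spaces $H^1(C_i,\CC)$, and no character occurs in two of them.
\end{lemma}

\begin{proof}
The first assertion holds because $C_i/G=\PP^1$. The element $g_1$ acts as $-1$ on $H^1(E_1,\CC)$ and trivially on the other two spaces. It remains to see that the character $\delta_2$ of $H^1(E_2,\CC)$ does not occur in $H^1(D,\CC)$. The function $w_3w_4$ has character $\delta_3\delta_4=\delta_2$, so $D/\ker\delta_2$ is the curve $(w_3w_4)^2=(t_3-\lambda_3)(t_3-\lambda_4)$, which is rational.
\end{proof}

\begin{lemma}\label{genus5}
Let $G$ act on a smooth projective curve $C$, and assume that $H^1(C,\CC)\cong H^1(D,\CC)$ as $G$-modules. Then $C$ is $G$-isomorphic to the curve $D$ for suitable parameters $\lambda_3'\ne\lambda_4'$.
\end{lemma}

\begin{proof}
The curve $C$ has genus $5$, and $C/G=\PP^1$. By the Lefschetz formula, a nontrivial automorphism with trace $r$ on $H^1$ has $2-r$ fixed points, while the identity has trace $10$. So $G/\langle g_1\rangle$ acts faithfully on $C$, and each of its involutions has as many fixed points on $C$ as on $D$. Stabilizers are cyclic, hence a branch point with local monodromy $g$ accounts for exactly eight fixed points of $g$. Thus $C\to\PP^1$ has five branch points, with the same local monodromies as $D\to\PP^1$.

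Choose the coordinate on $C/G$ so that the points corresponding to $\infty,2,-2,\lambda_3,\lambda_4$ become $\infty,2,-2,\lambda_3',\lambda_4'$. The local monodromies of $D$ do not change with the parameters, and an Abelian cover of $\PP^1$ is determined by its branch points and local monodromies.
\end{proof}

\section{Inoue surfaces and their invariants}

For admissible $\lambda$ let $Z=Z_\lambda=C_1\times C_2\times C_3$. Let $L$ be the pull back of $\hol(1,1,1)$ under $(x_1,x_2,x_3)\colon Z\to(\PP^1)^3$. It is ample, of multidegree $(2,2,4)$, and $|L|$ contains the $G$-invariant divisor
$$\hX=\hX_\lambda=\{x_1x_2x_3=1\}.$$
Viewed in $T$, this is Inoue's complete intersection
$$\sL_1\sL_2\sL_3=b_1b_2b_3,\qquad\sL_3\sL_4=b_3b_4.$$

\begin{defin}
Let $U\subset\CC^4$ be the Zariski open set of admissible $\lambda$ for which $\hX_\lambda$ is smooth and $G$ acts freely on it. The {\em Inoue surfaces} are the quotients $S_\lambda=\hX_\lambda/G$ with $\lambda\in U$.
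\end{defin}

Inoue \cite{inoue} showed that $U$ is not empty. Nothing is lost by excluding $\lambda_3=\lambda_4$, since $g_4$ then has fixed points on the complete intersection.

In the next lemma $\lambda$ need not lie in $U$. The calculation in (a) also appears in \cite{bc} and \cite{bcf}.

\begin{lemma}\label{divisors}
Let $\lambda$ be admissible.
\begin{itemize}
\item[(a)] The $G$-invariant divisors in $|L|$ are eight translates of $\hX$ by half periods of $E_1\times E_2$.
\item[(b)] $\hX$ is reduced and irreducible. At any singular point there are local coordinates $u_1,u_2,u_3$ on $Z$ in which $\hX$ is $u_1^2+u_2^2+u_3^2=0$ and one of $\rho_3,\rho_4$ is $u\mapsto-u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sheaf $(x_i)_*\hol_{C_i}$ is $\hol\oplus\hol(-2)$ for $i=1,2$, and the tensor square of this for $i=3$. So the sections of $L$ are the polynomials of degree at most one in each $x_i$. The common eigenspaces of $g_1$ and $g_2$ are
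$$\langle1,x_1x_2x_3\rangle,\quad\langle x_1,x_2x_3\rangle,\quad\langle x_2,x_1x_3\rangle,\quad\langle x_3,x_1x_2\rangle,$$
and $g_5$ exchanges the two monomials in each. Hence an invariant divisor has equation $x_1^{\pm1}x_2^{\pm1}x_3=\pm1$, and these are translates of $\hX$.

(b) Let $p\in\hX$. If some coordinate is $0$ or $\infty$ at $p$, then $x_i(p)=0$ and $x_j(p)=\infty$ for suitable $\{i,j,k\}=\{1,2,3\}$. Since $0$ and $\infty$ are not branch points, $x_i$ and $x_j^{-1}$ are local coordinates on $C_i$ and $C_j$. The local equation of $\hX$ is $x_j^{-1}=x_ix_k$, or $x_i=x_j^{-1}x_k^{-1}$ if $x_k(p)=\infty$. So $p$ is a smooth point.

At any other point the equation is $\sum_i\log(x_i/x_i(p))=0$. It is singular only if all three maps $x_i$ ramify. In that case we choose $u_i$ with $u_i^2=\log(x_i/x_i(p))$ and obtain the stated form. Finally, the ample divisor $\hX$ is connected and has at most nodes, so it is reduced and irreducible.
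\end{proof}

\begin{lemma}\label{invariants}
If $\hX$ is smooth, its Euler number is $160$. An Inoue surface $S$ has $K_S$ ample, $K_S^2=7$, $p_g=q=0$ and $b_2=3$.
\end{lemma}

\begin{proof}
By adjunction $K_{\hX}$ is the restriction of an ample class of multidegree $(2,2,12)$. Thus
$$K_{\hX}^2=(2,2,12)^2\cdot(2,2,4)=224,\qquad\chi(\hol_{\hX})=-\chi(L^{-1})=2\cdot2\cdot8=32,$$
and Noether's formula gives $e(\hX)=160$. Dividing by $|G|=32$ we get $K_S^2=7$, $\chi(\hol_S)=1$ and $e(S)=5$. By the Lefschetz hyperplane theorem and Lemma \ref{characters}, $H^1(S,\CC)=H^1(Z,\CC)^G=0$.
\end{proof}

\subsection{The first homology group}

Let $S=\hX/G$ be an Inoue surface, $\pi=\pi_1(S)$ and $\Gamma=\pi_1(Z)$. The Lefschetz theorem gives $\pi_1(\hX)=\Gamma$, whence an exact sequence
$$1\to\Gamma\to\pi\to G\to1.$$
It also identifies $\pi$ with the group of all lifts of elements of $G$ to the universal cover $\CC^2\times\HH$ of $Z$.

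\begin{theo}\label{homology}
$H_1(S,\ZZ)\cong\ZZ/4\ZZ\oplus(\ZZ/2\ZZ)^4$.
\end{theo}

\begin{proof}
Since $\pi^{ab}$ maps onto $(\ZZ/2\ZZ)^5$, it suffices to show that it has order at most $64$ and maps onto $\ZZ/4\ZZ$.

Let $\gamma_j\in\pi$ be a lift of $g_j$ which acts on $\CC^2$ by the formula defining $g_j$, with $\gamma_1$ acting trivially on $\HH$. The image of $\pi$ in $\Aut(\HH)$ is the orbifold fundamental group of $\PP^1$ with five points of order two, whose abelianization has order $16$. The kernel is generated by $\gamma_1$ and the translations $(1,0),(\tau_1,0),(0,1),(0,\tau_2)$ of $\CC^2$. We have
$$[\gamma_1,\gamma_2]=\pm(0,1),\qquad[\gamma_1,\gamma_3]=\pm(1,0),\qquad[\gamma_1,\gamma_5]=\pm(\tau_1,0).$$
Moreover $\gamma_1^2=(0,1)$, and $\gamma_2$ conjugates $(0,\tau_2)$ to its inverse. So the image of the kernel in $\pi^{ab}$ is generated by two elements of order at most two, and $|\pi^{ab}|\le64$.

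The inclusion $\hX\subset T$ makes $\pi$ act on the universal cover $\CC^4$ of $T$. An element $\gamma$ acts by
$$z_i\mapsto\delta_i(\gamma)z_i+\tfrac12\big(m_i(\gamma)+n_i(\gamma)\tau_i\big),\qquad m_i(\gamma),\,n_i(\gamma)\in\ZZ,$$
and $n_i(\gamma\gamma')=n_i(\gamma)+\delta_i(\gamma)n_i(\gamma')$. The four numbers $n_i(\gamma')$ have the same parity, and by \eqref{delta} an even number of $\delta_2(\gamma),\delta_3(\gamma),\delta_4(\gamma)$ equal $-1$. Hence $n_2+n_3+n_4$ is a homomorphism $\pi\to\ZZ/4\ZZ$. It is surjective, being odd on $\gamma_5$.
\end{proof}

\section{Topological characterization of Inoue surfaces}

We keep the notation $S,Z,\pi,\Gamma$, and write $\phi_i\in H^2(Z,\ZZ)$ for the class of a fibre of $Z\to C_i$. By Lemma \ref{characters} and the K\"unneth formula,
\begin{equation}\label{H2}
H^2(Z,\QQ)^G=\QQ\phi_1\oplus\QQ\phi_2\oplus\QQ\phi_3.
\end{equation}
This holds for every admissible parameter. We shall also use Hopf's theorem that $H_2(M,\ZZ)\to H_2(\pi_1(M),\ZZ)$ is surjective for every connected manifold $M$ \cite[II.5]{brown}.

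\begin{theo}\label{rigidity}
A smooth projective surface $S'$ with $\pi_1(S')\cong\pi$ and $b_2(S')=3$ is an Inoue surface.
\end{theo}

\begin{proof}
Let $Y\to S'$ be the \'etale $G$-covering with $\pi_1(Y)=\Gamma$. As $b_1(S')=0$, we have $e(Y)=32\cdot5=160$. Since $Z$ is a $K(\Gamma,1)$, there is a $G$-equivariant ring homomorphism
$$c\colon H^*(Z,\ZZ)=H^*(\Gamma,\ZZ)\to H^*(Y,\ZZ),$$
which is bijective in degree one and injective in degree two.

\medskip
{\bf Step 1.} {\em A map to a product of three curves.}

Put $V_i=c(H^1(C_i,\ZZ))$, so that $H^1(Y,\ZZ)=V_1\oplus V_2\oplus V_3$. By Lemma \ref{characters} each $V_i\otimes\CC$ is a sum of isotypical components of $H^1(Y,\CC)$, so $V_i$ is a sub-Hodge structure. Accordingly $\Alb(Y)=A_1\times A_2\times A_3$, with factors of dimensions $1,1,5$, and $G$ acts factor by factor. For $i=1,2$ let $f_i\colon Y\to C_i':=A_i$ be the component of the Albanese map.

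The cup products of pairs of elements of $V_i$ generate $\ZZ\,c(\phi_i)$. The class of a nonzero holomorphic $2$-form is never a multiple of a real class. So any two holomorphic $1$-forms in $V_3\otimes\CC$ have wedge product zero, and the image of $Y$ in $A_3$ is a curve. Stein factorization gives an equivariant fibration $f_3\colon Y\to C_3'$, and $f_3^*H^1(C_3',\ZZ)$ contains $V_3$. If it were larger, it would contain a nonzero $v\in V_1\oplus V_2$. But the products of $v$ with $V_3$ form a group of rank $10$, by the injectivity of $c$, whereas $H^2(C_3',\ZZ)$ has rank one.

Thus $f_i^*H^1(C_i',\ZZ)=V_i$ for $i=1,2,3$. Taking cup products, we find that the class $F_i$ of a fibre of $f_i$ is $\pm c(\phi_i)$. Put
$$f=(f_1,f_2,f_3)\colon Y\to Z':=C_1'\times C_2'\times C_3'.$$

\medskip
{\bf Step 2.} {\em $Z'$ is $G$-isomorphic to $Z_{\lambda'}$ for an admissible $\lambda'$.}

For the third factor this is Lemma \ref{genus5}. For $i=1,2$ identify the universal covers of $E_i$ and $C_i'$ with the real plane $\mathrm{Hom}(V_i,\RR)$. We get two affine actions of $\pi$ on this plane, which have the same linear part $\delta_i$ and agree on $\Gamma$. Their difference is a cocycle of the finite group $G$ with values in a real vector space, hence a coboundary. So the actions coincide after a change of origin. This means that $C_i'=\CC/\langle1,\tau_i'\rangle$, with $G$ acting by the formulae of section 2. (Replacing $\tau_i'$ by $-\tau_i'$ does not change the action, so we may take $\mathrm{Im}\,\tau_i'>0$.)

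\medskip
{\bf Step 3.} {\em The non-negative integers $d_1=F_2F_3$, $d_2=F_1F_3$, $d_3=F_1F_2$ have product $16$.}

If the isomorphism $\pi_1(S')\cong\pi$ comes from a homotopy equivalence, this is immediate: since $F_i=\pm c(\phi_i)$, the numbers are the same as on $\hX$, namely $2,2,4$.

In general, $H^2(\pi,\QQ)=H^2(Z,\QQ)^G$ has dimension $3=b_2(S')$. So Hopf's surjection for $S'$ is an isomorphism modulo torsion, and dually so is $H^2(\pi,\ZZ)\to H^2(S',\ZZ)$. The intersection form of $S'$ is therefore unimodular on the lattice $H^2(\pi,\ZZ)/\text{torsion}$. The same holds for $S$. Hence the two forms have the same determinant, up to sign, in the rational basis $\phi_1,\phi_2,\phi_3$. For $S'$ the matrix has zero diagonal and other entries $\pm d_k/32$, so its determinant is $\pm2d_1d_2d_3/32^3$. Comparison with $S$ gives $d_1d_2d_3=2\cdot2\cdot4$.

\medskip
{\bf Step 4.} {\em The equation of the image.}

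By Step 3, $f(Y)$ is a surface. The divisor $W=f_*Y$ is $G$-invariant. By \eqref{H2} for $Z'$, and since $\Pic^0(Z')=\prod\Pic^0(C_i')$, we have
$$\hol_{Z'}(W)\cong L_1\boxtimes L_2\boxtimes L_3.$$
The projection formula gives $\deg L_i=d_i$.

Choose a fixed point of $\rho_3$ in $Z'$, and embed each $C_i'$ as the coordinate curve through it. Then $\hol_{Z'}(W)$ restricts to $L_i$ on $C_i'$. This curve is preserved by the group $\langle\rho_3\rangle$ if $i=1,2$, and by the group $\langle\rho_3,\rho_4\rangle$ if $i=3$. In each case the quotient map is $x_i$, and every nontrivial stabilizer is generated by $\rho_3$ or $\rho_4$.

These two involutions act freely on $Y$. They act nontrivially on each factor of $Z'$, so their fixed points there are isolated. By Lemma \ref{parity} the stabilizers act trivially on the fibres of $L_i$, and by Remark \ref{descent} we get $L_i\cong x_i^*\hol(k_i)$ for integers $k_i$. Now $(d_1,d_2,d_3)=(2k_1,2k_2,4k_3)$, so Step 3 forces $k_1=k_2=k_3=1$.

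Hence $W\in|L|$. By Lemma \ref{divisors}(a), after composing $f$ with a translation which commutes with $G$, we have
$$f_*Y=\hX_{\lambda'}.$$

\medskip
{\bf Step 5.} {\em $f$ is an isomorphism onto $\hX_{\lambda'}$.}

Since $\hX_{\lambda'}$ is reduced, $f\colon Y\to\hX_{\lambda'}$ is birational, and it factors through the minimal resolution. Suppose there is a singular point. By Lemma \ref{divisors}(b) it is a node, and $\rho_3$ or $\rho_4$ fixes its exceptional conic pointwise. This involution then fixes the strict transform of the conic in $Y$ pointwise, although it acts freely.

So $\hX_{\lambda'}$ is smooth, and $e(\hX_{\lambda'})=160=e(Y)$ by Lemma \ref{invariants}. Therefore $f$ is an isomorphism. In particular $G$ acts freely on $\hX_{\lambda'}$, that is, $\lambda'\in U$, and $S'\cong S_{\lambda'}$.
\end{proof}

\section{The space $H^1(S,\Theta_S)$ and the moduli of Inoue surfaces}

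By the equations \eqref{curve}, the pairs $\hX_\lambda\subset Z_\lambda$ and the quotients $S_\lambda$ form smooth projective families over $U$.

\begin{theo}\label{kuranishi}
For every $\lambda\in U$ the Kodaira--Spencer map $\kappa\colon T_\lambda U\to H^1(S_\lambda,\Theta_{S_\lambda})$ is bijective. Hence $\Def(S_\lambda)$ is the smooth four-dimensional germ $(U,\lambda)$.
\end{theo}

\begin{proof}
We have $H^1(\Theta_{S_\lambda})=H^1(\Theta_{\hX})^G$. Consider the natural maps
$$T_\lambda U\xrightarrow{\kappa}H^1(\Theta_{\hX})^G\xrightarrow{\alpha}H^1(\Theta_Z|_{\hX})^G\xleftarrow{\beta}H^1(\Theta_Z)^G\xleftarrow{\kappa_Z}T_\lambda U,$$
where $\kappa_Z$ is the Kodaira--Spencer map of the family $Z_\lambda$. As $\hX_\lambda$ moves inside $Z_\lambda$, we have $\alpha\kappa=\beta\kappa_Z$. So it is enough to show that $\alpha$ is injective and that $\beta$ and $\kappa_Z$ are bijective.

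By the normal sequence, $\ker\alpha$ is a quotient of $H^0(\hol_{\hX}(\hX))^G$. This space sits in the exact sequence
$$0\to\CC\to H^0(\hol_Z(\hX))^G\to H^0(\hol_{\hX}(\hX))^G\to H^1(\hol_Z)^G.$$
Since $|L|$ contains only finitely many invariant divisors, $H^0(\hol_Z(\hX))^G=\CC$. The last term vanishes by Lemma \ref{characters}. Hence $\alpha$ is injective.

The bundle $\Theta_Z(-\hX)$ is a sum of three exterior products of line bundles of negative degree. By the K\"unneth formula its $H^1$ and $H^2$ vanish, so $\beta$ is bijective.

Again by the K\"unneth formula,
$$H^1(\Theta_Z)=\bigoplus_iH^1(\Theta_{C_i})\ \oplus\ \bigoplus_{i\ne j}H^0(\Theta_{C_i})\otimes H^1(\hol_{C_j}).$$
Here $H^0(\Theta_D)=0$, and $H^0(\Theta_{E_i})$ has the same character $\delta_i$ as $H^1(E_i,\CC)$. So the second sum has no invariants, by Lemma \ref{characters}. Invariant local vector fields on $C_i$ correspond to vector fields on $C_i/G$ vanishing on the branch locus, whence
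$$H^1(\Theta_Z)^G=\bigoplus_{i=1}^3H^1(\PP^1,\Theta_{\PP^1}(-B_i)).$$
This is the space of first order deformations of the three pointed lines $(\PP^1,B_i)$. Each $B_i$ has three points fixed at $\infty,2,-2$, so the remaining points $\lambda_1,\dots,\lambda_4$ are coordinates for these deformations. Thus $\kappa_Z$ is bijective.

The last assertion follows from the theorem of Kodaira and Spencer \cite{ks} that a family over a smooth base with surjective Kodaira--Spencer map is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{rigidity}, as $b_2(S)=3$, and part (3) is Theorem \ref{homology}. The divisor $K_S$ is ample by Lemma \ref{invariants}, and $\Def(S)$ is smooth by Theorem \ref{kuranishi}.

We use two standard facts on the Gieseker moduli space (cf.\ \cite{guide}). Minimal surfaces belonging to the same connected component are diffeomorphic. If $K_S$ is ample, the germ of the moduli space at $[S]$ is the quotient of $\Def(S)$ by the finite group $\Aut(S)$.

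The family $S_\lambda$ defines a morphism from $U$ to a connected component $\mathfrak N$ of $\mathfrak M^{can}_{1,7}$. By the first fact and part (1) it is surjective. So $\mathfrak N$ consists exactly of the Inoue surfaces, and is irreducible and unirational. By the second fact and Theorem \ref{kuranishi}, $\mathfrak N$ is locally a finite quotient of a smooth four-dimensional germ. Hence it is normal of dimension $4$, and in particular generically smooth.
\end{proof}

\end{document}
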